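\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\divi}{div}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{hyp}{Hypothesis (R)}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Local vanishing for $F$-pure fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming log resolutions in dimension four, we compute the higher direct images of the canonical sheaf of a resolution of a normal $F$-pure fourfold in characteristic $p>5$. They count the $\Z/p$-torsors over the punctured neighbourhoods of the klt points. Grauert--Riemenschneider vanishing follows for such fourfolds satisfying $(S_3)$, and for all of them in large characteristic. It fails for every $p\leq 7$. For all $p>5$ we also obtain a case of Steenbrink vanishing and the logarithmic extension for one-forms.
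\end{abstract}

\maketitle

\section{Introduction}

This article concerns normal $F$-pure fourfolds over an algebraically closed field $k$ of characteristic $p>0$. We do not assume that they are $\Q$-Gorenstein or that their singularities are isolated. As in \cite{HW23,BBK}, \emph{all results on fourfolds are proved under the following hypothesis}.

\begin{hyp}
Every four-dimensional pair over $k$ has a log resolution, obtained by a sequence of blow-ups along the non-snc locus.
\end{hyp}

\subsection{Grauert--Riemenschneider vanishing}
A variety $X$ satisfies Grauert--Riemenschneider vanishing if $R^j\pi_*\omega_Y=0$ for all $j>0$ and all resolutions $\pi\colon Y\to X$. Kawakami proved this for normal $F$-pure threefolds in characteristic $p>5$ \cite[Theorem A]{Kaw26}. His proof passes to a dlt modification and then uses that klt threefolds are rational for $p>5$ \cite{HW19,BK}. In characteristic two the statement is false, because of a wild quotient singularity \cite{Tot19,BBK}.

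We show that in dimension four, in the same range of characteristics, wild covers are the only obstruction, and that they measure the failure exactly. For a closed point $x\in X$, let $U_x$ be the punctured spectrum of the henselization of $\sO_{X,x}$, and set
\[
r(x)\coloneqq \dim_{\Fp}H^1_{\textup{\'et}}(U_x,\Fp)=\dim_{\Fp}\Hom(\pi_1^{\textup{\'et}}(U_x),\Z/p).
\]

\begin{theo}[Grauert--Riemenschneider vanishing]\label{thm:A}
Let $X$ be a normal $F$-pure fourfold in characteristic $p>5$, and let $\pi\colon Y\to X$ be a resolution. Then $R^j\pi_*\omega_Y=0$ for $j\geq3$, and
\[
R^1\pi_*\omega_Y\cong R^2\pi_*\omega_Y\cong\bigoplus_x k(x)^{\oplus r(x)},
\]
where $x$ runs over the closed points at which $X$ is of klt type. Only finitely many summands are nonzero. Moreover, the following are equivalent.
\begin{enumerate}
\item $X$ satisfies Grauert--Riemenschneider vanishing.
\item $r(x)=0$ at every closed point of klt type.
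\item $X$ has depth at least three at every closed point of klt type.
\end{enumerate}
\end{theo}

In particular, the vanishing holds if $X$ satisfies $(S_3)$. It also holds at every point which is not of klt type, whatever the depth. In large characteristic the obstruction disappears.

\begin{theo}[Dependence on the characteristic]\label{thm:B}\leavevmode
\begin{enumerate}
\item There is an absolute constant $p_0$ such that every normal $F$-pure fourfold in characteristic $p>p_0$ satisfies Grauert--Riemenschneider vanishing.
\item For each $p\leq7$, some normal $F$-pure fourfold violates it. For $p=7$, an example is the quotient of $M_{0,7}$ by the cyclic permutation of the marked points.
\end{enumerate}
\end{theo}

Thus the bound $p>5$ of \cite{Kaw26} does not suffice for vanishing in dimension four. The constant $p_0$ comes from Jiang's vanishing theorem for threefolds of Fano type \cite{Jia26} and is not explicit. We have not been able to decide whether one can take $p_0=7$. By Theorem \ref{thm:A}, this is now a question about local fundamental groups.

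The main step is to show that an $F$-pure fourfold of klt type satisfies $R\pi_*\sO_Y=\sO_X$, even when it is not Cohen--Macaulay (Proposition \ref{prop:acyclic}). The closest earlier results for klt fourfolds are the $W\sO$-rationality of Hacon and Witaszek \cite{HW23}, and the nilpotence of Frobenius on $R^j\pi_*\sO_Y$ due to Baudin, Bernasconi and Kawakami \cite{BBK}. We pass from nilpotence to vanishing by an integral vanishing for Witt vectors (Lemma \ref{lem:witt}). It uses Serre's map from Witt vectors to one-forms \cite{Ser58} and Tanaka's Witt divisorial sheaves \cite{Tan22}. The reduction to the klt case follows \cite{Kaw26}. The equality of the lengths of $R^1$ and $R^2$ uses a theorem of Baudin \cite{Bau25}.

\subsection{Steenbrink vanishing}
The Cartier operator is bijective on the sheaves in Theorem \ref{thm:A}. This is enough for the method of \cite{Kaw25,Kaw26}, so the next result holds even where Grauert--Riemenschneider vanishing fails.

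\begin{theo}[Steenbrink vanishing in bidegree $(3,3)$]\label{thm:C}
Let $X$ be a normal $F$-pure fourfold in characteristic $p>5$, and let $B$ be a reduced divisor. Let $\pi\colon Y\to X$ be a log resolution of $(X,B)$ whose reduced exceptional divisor $E$ supports a $\pi$-ample divisor, and put $B_Y=\pi^{-1}_*B+E$. Then
\[
R^3\pi_*\Omega^3_Y(\log B_Y)(-B_Y)=0,
\]
and $R^2\pi_*\Omega^3_Y(\log B_Y)(-B_Y)$ has finite support.
\end{theo}

\subsection{Logarithmic extension for one-forms}
As a consequence, \cite[Theorem C]{Kaw26} extends to dimension four with no change in the bound on $p$.

\begin{theo}[Logarithmic extension for one-forms]\label{thm:D}
Let $(X,B)$ be a four-dimensional sharply $F$-pure pair in characteristic $p>5$ with $K_X+B$ $\Q$-Cartier. For every log resolution $\pi\colon Y\to X$ with reduced exceptional divisor $E$, we have
\[
\pi_*\Omega^1_Y\bigl(\log(\pi_*^{-1}\lfloor B\rfloor+E)\bigr)=\Omega_X^{[1]}(\log\lfloor B\rfloor).
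\]
\end{theo}

\section{Preliminaries}

\subsection{Notation and terminology}\label{ss:notation}
We follow \cite{Kol13} for the singularities of pairs and \cite{Kaw26} for $F$-purity. We write $F$ for Frobenius and $C$ for the Cartier operator. Cohomology with constant coefficients is \'etale cohomology.
\begin{enumerate}
\item A normal variety $X$ is \emph{of klt type at $x$} if $(X,\Delta)$ is klt near $x$ for some effective $\Q$-divisor $\Delta$.
\item A \emph{resolution} $\pi\colon Y\to X$ is a projective birational morphism with $Y$ smooth. The complexes $R\pi_*\sO_Y$ and $R\pi_*\omega_Y$ do not depend on $Y$ \cite{CR11}.
\item A log resolution is \emph{good} if there is an effective exceptional divisor $D$ with $-D$ $\pi$-ample. The resolutions in (R) are good.
\item For $x\in X$, we write $H^i_{Y_x}(-)$ for the cohomology of $Y\times_X\Spec\sO_{X,x}$ with support in the closed fibre $Y_x$.
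\end{enumerate}

Let $\mathcal E$ be locally free on $Y$, and let $c=\dim\sO_{X,x}$. Grothendieck duality and local duality give
\begin{equation}\label{eq:dual}
H^i_{Y_x}(\mathcal E)\cong\bigl(R^{c-i}\pi_*(\mathcal E^*\otimes\omega_Y)\bigr)_x^{\vee},
\end{equation}
where $\vee$ is the Matlis dual. For $\mathcal E=\sO_Y$, the action of $F$ is dual to that of $C$. On a good resolution, Serre vanishing therefore gives
\begin{equation}\label{eq:serre}
H^i_{Y_x}(\mathcal E(mD))=0\qquad(i<c,\ m\gg0).
\end{equation}

\subsection{Results from birational geometry}

\begin{thm}[{\cite[Theorems 3 and 19]{BK}, \cite{Bhu25}}]\label{thm:three}
Let $(T,\Theta)$ be a dlt pair of dimension at most three, essentially of finite type over $k$, with $p>5$. Then $T$ is Cohen--Macaulay with rational singularities, and the components of $\lfloor\Theta\rfloor$ are normal. If $G$ is a Weil divisor and $G+\Theta'$ is $\Q$-Cartier for some $0\leq\Theta'\leq\Theta$, then $\sO_T(G)$ is Cohen--Macaulay.
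\end{thm}

Bhutani's work \cite{Bhu25} allows imperfect residue fields, so the theorem applies at the non-closed points of a fourfold. Hence a fourfold of klt type is Cohen--Macaulay and rational outside a finite set.

\begin{thm}[{\cite[Theorem 1.1]{HW23}, \cite[Theorem 1]{Kol21}, \cite[Theorem 2.20]{BBK}}]\label{thm:mmp}
Let $(X,\Delta)$ be an affine lc fourfold pair with $\lfloor\Delta\rfloor=0$ and $p>5$. Let $Y_0\to X$ be a good log resolution. There is a finite MMP $Y_0\dashrightarrow\dots\dashrightarrow Y_l$ over $X$ with the following properties. Let $E_i$ be the reduced exceptional divisor of $Y_i\to X$, and let $\Delta_i$ be the sum of $E_i$ and the strict transform of $\Delta$.
\begin{enumerate}
\item $(Y_i,\Delta_i)$ is dlt, the components of $E_i$ are $\Q$-Cartier, and $E_i$ supports a divisor which is ample over $X$.
\item Each step is a flip, or a contraction whose exceptional locus is a component $S$ of $E_i$, with $-S$ and $-(K_{Y_i}+\Delta_i)$ relatively ample.
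\item $K_{Y_l}+\Delta_l$ is the pullback of $K_X+\Delta$.
\end{enumerate}
\end{thm}

We call $Y_l\to X$ a \emph{dlt modification}. By (1), its exceptional locus is $E_l$. In particular, $Y_l=X$ if $(X,\Delta)$ is klt.

We also need three vanishing theorems.

\begin{thm}[{\cite[Theorem 1.6]{BBK}}]\label{thm:nil}
Let $\pi\colon Y\to X$ be a resolution of a fourfold of klt type with $p>5$. Then $F$ acts nilpotently on $R^j\pi_*\sO_Y$ for $j>0$.
\end{thm}

\begin{thm}[{\cite[Theorem A]{Bau25}}]\label{thm:baudin}
For any resolution $\pi\colon Y\to X$ and any $j>0$, we have $(R^j\pi_*W\omega_Y)\otimes\Q=0$. Here $W\omega_Y=\varprojlim W_n\omega_Y$ is the top de Rham--Witt sheaf.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{Jia26}}]\label{thm:jiang}
There is an integer $p_0>5$ with the following property. Let $S$ be a projective threefold of Fano type in characteristic $p>p_0$, let $(S,\Theta)$ be klt, and let $G$ be a $\Q$-Cartier Weil divisor with $G-(K_S+\Theta)$ nef and big. Then $H^i(S,\sO_S(G))=0$ for $i>0$.
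\end{thm}

Theorem \ref{thm:jiang} is used only for Theorem \ref{thm:B}(1).

\subsection{Witt vectors and Cartier operators}
Let $Y$ be smooth, let $\Gamma$ be a reduced snc divisor, and let $A$ be a $\Q$-divisor supported on $\Gamma$. The sheaf $W_n\sO_Y(A)$ consists of the Witt vectors $(f_0,\dots,f_{n-1})$ of rational functions with $f_i\in\sO_Y(\lfloor p^iA\rfloor)$ \cite{Tan22}. As a sheaf of abelian groups, it has a filtration with graded pieces $\sO_Y(\lfloor p^iA\rfloor)$, $0\leq i<n$.

The iterated Cartier operator $C_n$ defines subsheaves
\[
\mathcal B_n(A)\subseteq\mathcal Z_n(A)\subseteq F^n_*\Omega^1_Y(\log\Gamma)(\lfloor p^nA\rfloor)
\]
and exact sequences
\begin{gather}
0\to W_n\sO_Y(A)\xrightarrow{F}F_*W_n\sO_Y(pA)\xrightarrow{s}\mathcal B_n(A)\to0,\label{eq:WB}\\
0\to\mathcal B_n(A)\to\mathcal Z_n(A)\xrightarrow{C_n}\Omega^1_Y(\log\Gamma)(\lfloor A\rfloor)\to0.\label{eq:BZ}
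\end{gather}
Here $s(f_0,\dots,f_{n-1})=\sum_i f_i^{p^{n-1-i}-1}df_i$ is Serre's map. See \cite[Section 5]{KTT} and \cite[Section 3]{Kaw25}.

The quotient of $F^n_*\Omega^1_Y(\log\Gamma)(\lfloor p^nA\rfloor)$ by $\mathcal Z_n(A)$ is an iterated extension of sheaves of exact two-forms, so it is torsion-free. By \eqref{eq:BZ}, so is the quotient by $\mathcal B_n(A)$. Thus, if $Y\to X$ is a resolution and $x$ is not the generic point, then
\begin{equation}\label{eq:inj}
H^1_{Y_x}(\mathcal B_n(A))\ \text{ and }\ H^1_{Y_x}(\mathcal Z_n(A))\ \text{ inject into }\ H^1_{Y_x}\bigl(\Omega^1_Y(\log\Gamma)(\lfloor p^nA\rfloor)\bigr).
\end{equation}

\section{Proof of main theorems}

\subsection{A vanishing for Witt vectors}
The first lemma needs no assumption on the singularities or on $p$.

\begin{lem}\label{lem:witt}
Let $\pi\colon Y\to X$ be a good log resolution of a normal variety of dimension at least three, and let $x\in X$ be a closed point. Then
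\[
H^1_{Y_x}(\sO_Y)=0\qquad\text{and}\qquad\varprojlim_nH^2_{Y_x}(W_n\sO_Y)=0.
\]
\end{lem}

\begin{proof}
Let $D$ be as in Section \ref{ss:notation}, and let $\Gamma$ be the reduced exceptional divisor. For each $r\in\Z$, the sheaf $\mathcal B_1(p^rD)$ is torsion-free. So by \eqref{eq:WB}, $F$ embeds $H^1_{Y_x}(\sO_Y(\lfloor p^rD\rfloor))$ into $H^1_{Y_x}(\sO_Y(\lfloor p^{r+1}D\rfloor))$. These groups vanish for $r\gg0$ by \eqref{eq:serre}, and $\lfloor p^rD\rfloor=0$ for $r\ll0$. This proves the first assertion.

For the second, put
\[
M_r\coloneqq\varprojlim_nH^2_{Y_x}\bigl(W_n\sO_Y(p^rD)\bigr)\qquad(r\in\Z).
\]
If $r\gg0$, then $H^2_{Y_x}(\sO_Y(p^{r+i}D))=0$ for all $i\geq0$ by \eqref{eq:serre}, so $M_r=0$.

Now fix any $r$. By \eqref{eq:inj} and \eqref{eq:serre}, we have $H^1_{Y_x}(\mathcal B_n(p^rD))=0$ for $n\gg0$. By \eqref{eq:WB}, the map
\[
F\colon H^2_{Y_x}\bigl(W_n\sO_Y(p^rD)\bigr)\to H^2_{Y_x}\bigl(W_n\sO_Y(p^{r+1}D)\bigr)
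\]
is then injective for $n\gg0$. Hence $M_r$ embeds into $M_{r+1}$. It follows that $M_r=0$ for every $r\in\Z$.

Let $(\xi_n)\in\varprojlim H^2_{Y_x}(W_n\sO_Y)$, and fix $n$. For $r\ll0$, the inclusion $W_n\sO_Y\subseteq W_n\sO_Y(p^rD)$ is an equality. Since the sequence maps to zero in $M_r$, we get $\xi_n=0$.
\end{proof}

\subsection{Fourfolds of klt type}
From here until Section \ref{ss:examples}, we assume that $p>5$.

Let $(V,S+B)$ be a plt fourfold pair, where $S=\lfloor S+B\rfloor$ is prime and $\Q$-Cartier. Let $\nu\colon S^\nu\to S$ be the normalization. Write $K_{S^\nu}+B_S=(K_V+S+B)|_{S^\nu}$, so that $(S^\nu,B_S)$ is klt. For $n\in\Z$, put
\[
Q_n\coloneqq\sO_V(-nS)/\sO_V(-(n+1)S).
\]
This is a torsion-free sheaf of rank one on $S$. Let $\sO_{S^\nu}(G_n)$ be the reflexive hull of $\nu^*Q_n$. The description of plt surface pairs, applied at the codimension two points of $V$, gives
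\begin{equation}\label{eq:G}
G_n+\delta_n\sim_{\Q}-nS|_{S^\nu}\quad\text{for some }\Q\text{-divisor }0\leq\delta_n\leq B_S;
\end{equation}
see \cite[Section 3]{HW19} and \cite[Lemma 5]{BK}.

\begin{lem}\label{lem:restrict}
For every $n\in\Z$, the sheaf $\sO_{S^\nu}(G_n)$ is Cohen--Macaulay, and $Q_n=\nu_*\sO_{S^\nu}(G_n)$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:G} and Theorem \ref{thm:three}. By the same theorem, at the non-closed points of $V$ the divisor $S$ is normal and all the sheaves $\sO_V(-nS)$ are Cohen--Macaulay. So $Q_n$ is Cohen--Macaulay at those points, and the inclusion $Q_n\subseteq\nu_*\sO_{S^\nu}(G_n)$ has a cokernel $N_n$ of finite length.

Fix a closed point $y\in S$. Since $\nu_*\sO_{S^\nu}(G_n)$ has depth three at $y$, we have $H^1_y(Q_n)=(N_n)_y$ and $H^2_y(Q_n)=0$. We obtain an exact sequence
\[
0\to(N_n)_y\to H^2_y\bigl(\sO_V(-(n+1)S)\bigr)\to H^2_y\bigl(\sO_V(-nS)\bigr)\to0.
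\]
The module $H^2_y(\sO_V(-nS))$ has finite length, because $\sO_V(-nS)$ is Cohen--Macaulay on the punctured spectrum at $y$. This length is nondecreasing in $n$ by the sequence. It is also periodic in $n$, since $S$ is $\Q$-Cartier. Hence it is constant, and $(N_n)_y=0$.
\end{proof}

\begin{lem}\label{lem:top}
If $\pi\colon Y\to X$ is a resolution of a fourfold of klt type, then $R^3\pi_*\sO_Y=0$.
\end{lem}

\begin{proof}
For a normal fourfold $V$ with a resolution $g\colon V'\to V$, write $\mathcal R^j(V)=R^jg_*\sO_{V'}$. If $V$ is of klt type, then $\mathcal R^j(V)$ has finite support for $j>0$. For such $V$ and a projective birational morphism $f\colon V\to T$ to a normal variety, the Leray spectral sequence therefore gives an exact sequence
\begin{equation}\label{eq:leray}
R^3f_*\sO_V\to\mathcal R^3(T)\to f_*\mathcal R^3(V)\to0.
\end{equation}

We may assume that $X$ is affine and $(X,\Delta)$ is klt. Take the MMP of Theorem \ref{thm:mmp}, which ends with $Y_l=X$. Every $Y_i$ is of klt type, and $\mathcal R^3(Y_0)=0$. Suppose that $\mathcal R^3(Y_i)=0$, and let $f\colon Y_i\to T$ be the next contraction.

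We claim that $R^3f_*\sO_{Y_i}=0$. This is clear unless $f$ contracts a divisor $S$ to a point. In that case, decrease slightly the coefficients of the other components of $E_i$. We get a plt pair $(Y_i,S+B)$ such that $-(K_{S^\nu}+B_S)$ and $L\coloneqq-S|_{S^\nu}$ are ample. For $n\geq0$, the divisor
\[
K_{S^\nu}-G_n\sim_\Q(K_{S^\nu}+B_S)-(B_S-\delta_n)-nL
\]
has negative intersection with $L^2$, so it has no sections. By duality, $H^3(S,Q_n)=0$. Since $R^3f_*\sO_{Y_i}(-nS)=0$ for $n\gg0$, descending induction on $n$ proves the claim.

Now \eqref{eq:leray} gives $\mathcal R^3(T)=0$. Applied to $Y_{i+1}\to T$, it shows that the finitely supported sheaf $\mathcal R^3(Y_{i+1})$ vanishes.
\end{proof}

\begin{rem}
The vanishing $R^{d-1}\pi_*\sO_Y=0$ for $d$-folds of klt type is stated in \cite[Theorem 3.2]{BKR}. We could not verify that the divisor selected in the inductive step there has positive coefficient, so we do not rely on that result.
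\end{rem}

We now bring in $F$-purity.

\begin{lem}\label{lem:local}
Let $x$ be a closed point of a normal $F$-pure fourfold $X$, and let $(R,\m)=\sO_{X,x}$. Suppose that $U=\Spec R\setminus\{\m\}$ is Cohen--Macaulay.
\begin{enumerate}
\item For $i=1,2$, the $W(k)$-module $H^i(U,W_n\sO_U)$ has finite length, $F$ is bijective on it, and
\[
H^i(U,W_n\sO_U)=H^i(U_x,\Z/p^n)\otimes_{\Z_p}W(k).
\]
Moreover, $\m$ annihilates $H^i(U,\sO_U)=H^{i+1}_\m(R)$.
\item If $H^3(U_x,\Fp)\neq0$, then $\omega_R\cong R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The modules $H^2_\m(R)$ and $H^3_\m(R)$ have finite length. By $F$-purity, $F$ is injective on them, hence bijective. If $a\in\m$ and $\xi$ lies in one of them, then $F^e(a\xi)=a^{p^e}F^e(\xi)=0$ for $e\gg0$, so $a\xi=0$.

Since $W_n(R)\to R$ is surjective, we have an $F$-equivariant exact sequence
\begin{multline*}
0\to H^1(U,W_{n-1}\sO_U)\to H^1(U,W_n\sO_U)\to H^1(U,\sO_U)\\
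\to H^2(U,W_{n-1}\sO_U)\to H^2(U,W_n\sO_U)\to H^2(U,\sO_U).
\end{multline*}
By induction on $n$ and the four lemma, its terms have finite length and $F$ is injective on them, hence bijective.

The higher cohomology groups of $W_n\sO$ do not change when $U$ is replaced by $U_x$. The map $F-1$ is surjective on $W_n(R^h)$, because the henselization $R^h$ is strictly henselian. A $W(k)$-module of finite length with a bijective Frobenius is the base change of its fixed part, and $F-1$ is surjective on it. The Artin--Schreier--Witt sequence now gives the formula.

(2) The same sequence shows that there is a nonzero $\xi\in H^4_\m(R)$ with $F(\xi)=\xi$. As above, $\m\xi=0$. By local duality, $\xi$ corresponds to a nonzero linear map $\lambda\colon\omega_R/\m\omega_R\to k$ with $\lambda(C\eta)^p=\lambda(\eta)$ for all $\eta\in\omega_R$.

The dual of a Frobenius splitting is a section $\iota\colon\omega_R\to F_*\omega_R$ of $C$. It has the form $\iota(\eta)=\theta\eta^{p}$ for a section $\theta$ of the reflexive power $\omega_R^{[1-p]}$. Choose $\eta$ with $\lambda(\eta)\neq0$, and put $u=\theta\eta^{p-1}\in R$. Then
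\[
\lambda(u\eta)=\lambda(\iota\eta)=\lambda(C\iota\eta)^p=\lambda(\eta)^p\neq0,
\]
so $u$ is a unit. Hence $\divi\theta+(p-1)\divi\eta=0$. Both divisors are effective, so $\eta$ generates $\omega_R$.
\end{proof}

\begin{prop}\label{prop:acyclic}
Let $X$ be an $F$-pure fourfold of klt type, and let $\pi\colon Y\to X$ be a resolution. Then $R\pi_*\sO_Y=\sO_X$. Consequently, $R\pi_*\omega_Y=\omega_X^\bullet[-4]$.
\end{prop}

\begin{proof}
We may assume that $\pi$ is a good log resolution. Localize at a closed point $x$, and let $U$ be the punctured spectrum. By Theorem \ref{thm:three}, $U$ is Cohen--Macaulay and $R\pi_*\sO_Y=\sO_X$ over $U$. By d\'evissage, $R\pi_*W_n\sO_Y=W_n\sO_X$ over $U$. So we have exact sequences
\begin{equation}\label{eq:support}
\cdots\to H^i_{Y_x}(W_n\sO_Y)\to H^i(Y,W_n\sO_Y)\xrightarrow{\alpha}H^i(U,W_n\sO_U)\to H^{i+1}_{Y_x}(W_n\sO_Y)\to\cdots.
\end{equation}
Let $i=1$ or $2$. By Theorem \ref{thm:nil} and d\'evissage, $F$ is nilpotent on the source of $\alpha$. By Lemma \ref{lem:local}, it is injective on the target. Hence $\alpha=0$.

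For $i=n=1$, this and Lemma \ref{lem:witt} give $H^1(Y,\sO_Y)=0$.

For $i=2$, we get surjections $H^2_{Y_x}(W_n\sO_Y)\to H^2(Y,W_n\sO_Y)$. Their kernels are quotients of $H^1(U,W_n\sO_U)$, so they have finite length and satisfy the Mittag-Leffler condition. The map on inverse limits is therefore surjective, and Lemma \ref{lem:witt} yields
\[
\varprojlim_nH^2(Y,W_n\sO_Y)=0.
\]
By Lemma \ref{lem:top}, $H^3(Y,\sO_Y)=0$, so all transition maps of this inverse system are surjective. Thus $H^2(Y,\sO_Y)=0$.

The last assertion follows by Grothendieck duality.
\end{proof}

\begin{prop}\label{prop:equal}
Let $x$ be a closed point of an $F$-pure fourfold $X$ of klt type. Then
\[
H^2_x(\sO_X)\cong H^3_x(\sO_X)\cong k(x)^{\oplus r(x)}.
\]
\end{prop}

\begin{proof}
We use the notation of Lemma \ref{lem:local}. Put $h^i=\dim H^i(U_x,\Fp)$. That lemma gives $H^{i+1}_\m(R)\cong k(x)^{\oplus h^i}$ for $i=1,2$, and $h^1=r(x)$. We must show that $h^1=h^2$.

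Suppose first that $h^3\neq0$, so that $\omega_R\cong R$. The local cohomology of $\omega_R^\bullet[-4]$ is concentrated in degree four. Its cohomology module in degree $j>0$ is $H^{4-j}_\m(R)^\vee$, which has finite length. Hence $H^2_\m(\omega_R)\cong H^3_\m(R)^\vee$, and $h^1=h^2$.

Now suppose that $h^3=0$. Put $A^i=H^i(U_x,\Q_p/\Z_p)$. There is an exact sequence
\[
0\to H^1(U_x,\Fp)\to A^1\xrightarrow{p}A^1\to H^2(U_x,\Fp)\to A^2\xrightarrow{p}A^2\to0.
\]
It suffices to show that $A^1$ and $A^2$ are finite, for then counting elements gives $h^1=h^2$. Since $A^i[p]$ is finite, $A^i$ is the direct sum of a finite group and finitely many copies of $\Q_p/\Z_p$.

We may assume that $X$ is affine. Let $\pi\colon Y\to X$ be a resolution. By Proposition \ref{prop:acyclic}, \eqref{eq:support} and Lemma \ref{lem:local},
\[
H^{i+1}_{Y_x}(W_n\sO_Y)=H^i(U_x,\Z/p^n)\otimes_{\Z_p} W(k)\qquad(i=1,2).
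\]
The sheaf $W_n\omega_Y$ is dualizing on $W_nY$, and the restriction $W_{n+1}\omega_Y\to W_n\omega_Y$ is dual to the map $W_n\sO_Y\to W_{n+1}\sO_Y$ induced by multiplication by $p$ \cite{Eke84}. So $R^{3-i}\pi_*W_n\omega_Y$ is supported on the finitely many non-Cohen--Macaulay points of $X$, and
\[
\varprojlim_n(R^{3-i}\pi_*W_n\omega_Y)_x\cong\Hom_{\Z_p}\bigl(A^i,W(k)[1/p]/W(k)\bigr).
\]
The map $H^{3-i}(Y,W\omega_Y)\to\varprojlim H^{3-i}(Y,W_n\omega_Y)$ is surjective by the Milnor sequence, and it factors through $H^0(X,R^{3-i}\pi_*W\omega_Y)$. By Theorem \ref{thm:baudin}, the displayed group is therefore torsion. Hence $A^i$ has no summand $\Q_p/\Z_p$.
\end{proof}

\subsection{Grauert--Riemenschneider vanishing}
We turn to the points which are not of klt type. The vanishing of $R^j\rho_*\omega_Z$ below is \cite[Lemma 3.1]{Kaw26}. The additional point is that the dlt modification is Cohen--Macaulay along its exceptional divisor.

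\begin{prop}\label{prop:nonklt}
Let $X$ be a normal $F$-pure fourfold, and let $\pi\colon Y\to X$ be a resolution.
\begin{enumerate}
\item If $X$ is not of klt type at a closed point $x$, then $(R^j\pi_*\omega_Y)_x=0$ for all $j>0$.
\item The map $C\colon F_*\pi_*\omega_Y\to\pi_*\omega_Y$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
Both statements are local, so we work on an affine neighbourhood of a closed point $x$. Maps $\varphi\colon F_*\sO_X\to\sO_X$ correspond to sections $\theta$ of $\sO_X((1-p)K_X)$. Take a finite-dimensional space of such sections which contains a splitting and is very ample on the smooth locus. Its general member $\theta$ has a reduced divisor, and $\varphi(1)$ is a unit at $x$. After shrinking $X$ and dividing by this unit, $\varphi$ is a splitting.

Put $\Delta=\frac1{p-1}\divi\theta$. Then $\lfloor\Delta\rfloor=0$, $(p-1)(K_X+\Delta)\sim0$, and $(X,\Delta)$ is sharply $F$-pure, hence lc \cite[Theorem 4.4]{SS10}.

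Let $\rho\colon Z\to X$ be a dlt modification, with reduced exceptional divisor $E$. Then $Z$ is of klt type. Since $\rho$ is crepant, the divisor of $\theta$ on $Z$ is $(p-1)(\rho_*^{-1}\Delta+E)$. So the iterates of $\varphi$ split
\begin{equation}\label{eq:split}
\sO_Z\to F^e_*\sO_Z(D)\qquad\text{whenever }0\leq D\leq(p^e-1)E.
\end{equation}
In particular, $Z$ is $F$-pure. We may assume that $\pi=\rho\circ g$ for a resolution $g\colon Y\to Z$. By Proposition \ref{prop:acyclic}, $Rg_*\omega_Y=\omega_Z^\bullet[-4]$. Thus $\pi_*\omega_Y=\rho_*\omega_Z$. Since $C\colon F_*\omega_Z\to\omega_Z$ is a split surjection, (2) follows.

We claim that $Z$ is Cohen--Macaulay at every closed point $z\in E$. For $i<4$, the module $H^i_z(\sO_Z)$ has finite length. It is therefore killed by a local equation $f$ of some Cartier divisor $mE$ with $m>0$. By \eqref{eq:split} with $D=mE$ and $e\gg0$, the map $\xi\mapsto fF^e(\xi)$ is injective on $H^i_z(\sO_Z)$. Hence this module is zero, which proves the claim.

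Next, by Theorem \ref{thm:mmp}(1) and Serre vanishing, there is an effective Cartier divisor $D$ supported on $E$ with $R^j\rho_*\omega_Z(-D)=0$ for all $j>0$. The dual of \eqref{eq:split} shows that $\omega_Z$ is a direct summand of $F^e_*\omega_Z(-D)$ for $e\gg0$. Therefore $R^j\rho_*\omega_Z=0$ for $j>0$.

If $X$ is not of klt type at $x$, then $\rho$ is not an isomorphism over $x$, so $\rho^{-1}(x)\subseteq E$. By the claim, $Rg_*\omega_Y=\omega_Z$ near $\rho^{-1}(x)$. Thus $(R^j\pi_*\omega_Y)_x=(R^j\rho_*\omega_Z)_x=0$ for $j>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $x$ be a closed point and $j>0$. If $X$ is not of klt type at $x$, then $(R^j\pi_*\omega_Y)_x=0$ by Proposition \ref{prop:nonklt}. If it is, then Proposition \ref{prop:acyclic} and local duality give
\[
(R^j\pi_*\omega_Y)_x^\vee\cong H^{4-j}_x(\sO_X).
\]
This module is zero for $j\geq3$, since $X$ is normal. It is $k(x)^{\oplus r(x)}$ for $j=1,2$ by Proposition \ref{prop:equal}. A coherent sheaf whose stalks at closed points have finite length has finite support, so the formula follows. Finally, at a point of klt type, $r(x)=0$ if and only if $H^2_x(\sO_X)=0$. This gives the equivalences.
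\end{proof}

\subsection{Large characteristic}
We compute local cohomology on a plt blow-up, as Hacon and Witaszek do for threefolds in \cite{HW19}.

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
Let $p_0$ be as in Theorem \ref{thm:jiang}, and let $p>p_0$. By Theorem \ref{thm:A}, it suffices to show that $H^2_x(\sO_X)=0$ when $X$ is affine, $(X,\Delta)$ is klt, and $x$ is a closed point.

\emph{Step 1: a plt blow-up of $x$.}
Take a good log resolution $\pi\colon Y\to X$ of $(X,\Delta)$ such that $\m_x\sO_Y=\sO_Y(-M)$ is invertible. Let $a_i>0$ be the log discrepancies of the exceptional prime divisors $E_i$. For a rational $\epsilon>0$, the divisor $\sum h_iE_i=M+\epsilon D$ is anti-ample. If $\epsilon$ is small, then $t=\min a_i/h_i$ is attained only at components of $M$. After a small rational perturbation of the $h_i$, it is attained at a single component $S$.

By Bertini's theorem, choose a general effective $A\sim_\Q-t\sum h_iE_i$ with small coefficients. Then $(X,\Delta+\pi_*A)$ is lc, its boundary has round-down zero, and $S$ is its only lc place. Let $\rho\colon V\to X$ be a dlt modification of this pair. It extracts only lc places, and it is not an isomorphism because the pair is not klt. So its exceptional locus is $S=\rho^{-1}(x)$, and $-S$ is $\rho$-ample.

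Put $B=\rho_*^{-1}\Delta$. The pair $(V,S+B)$ is plt, and
\[
K_V+S+B=\rho^*(K_X+\Delta)+aS\qquad\text{with }a>0.
\]
Thus $(S^\nu,B_S)$ is a log Fano threefold, and $L=-S|_{S^\nu}$ is ample.

\emph{Step 2: $H^1(S,Q_n)=0$ for all $n\in\Z$.}
Let $\mu\colon S'\to S^\nu$ be a small $\Q$-factorialization \cite{Bir16}. Denote strict transforms by primes, and put $L'=\mu^*L$. The threefold $S'$ is of Fano type. By Lemma \ref{lem:restrict} and the Leray spectral sequence, $H^1(S,Q_n)$ embeds into $H^1(S',\sO_{S'}(G_n'))$.

If $n\geq0$, then \eqref{eq:G} gives
\[
G_n'-(K_{S'}+B_S'-\delta_n')\sim_\Q(n+a)L'.
\]
This divisor is nef and big, so $H^1(S',\sO_{S'}(G'_n))=0$ by Theorem \ref{thm:jiang}. If $n<0$, then
\[
(K_{S'}-G_n')-(K_{S'}+\delta_n')\sim_\Q-nL'
\]
is nef and big, so $H^2(S',\sO_{S'}(K_{S'}-G_n'))=0$. Since $\sO_{S'}(G'_n)$ is Cohen--Macaulay by Theorem \ref{thm:three}, Serre duality again gives $H^1(S',\sO_{S'}(G'_n))=0$.

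\emph{Step 3.}
We have $H^1(V,\sO_V(-nS))=0$ for $n\gg0$. By Step 2 and descending induction, this holds for all $n\in\Z$. Therefore
\[
H^2_x(\sO_X)=H^1(V\setminus S,\sO_V)=\varinjlim_nH^1(V,\sO_V(nS))=0.\qedhere
\]
\end{proof}

\subsection{Steenbrink vanishing and extension of one-forms}
The following argument is the local dual of the one in \cite[Proposition 3.2]{Kaw26}. We apply it at non-closed points too.

\begin{proof}[Proof of Theorem \ref{thm:C}]
By \eqref{eq:dual}, it suffices to show that
\begin{equation}\label{eq:H1}
H^1_{Y_x}\bigl(\Omega^1_Y(\log B_Y)\bigr)=0
\end{equation}
at every point $x\in X$ of codimension three or four.

We first check that $F$ is bijective on $H^2_{Y_x}(\sO_Y)$ and injective on $H^3_{Y_x}(\sO_Y)$. At a closed point of klt type, these groups equal $H^2_x(\sO_X)$ and $H^3_x(\sO_X)$ by Proposition \ref{prop:acyclic}, and Lemma \ref{lem:local} applies. At the other closed points, both groups vanish. In codimension three, the first group vanishes by Theorem \ref{thm:A}, and the injectivity on the second is dual to Proposition \ref{prop:nonklt}(2).

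It follows that $H^2_{Y_x}(F_*\sO_Y/\sO_Y)=0$. Take $\Gamma=B_Y$. By \eqref{eq:WB}, the sheaf $\mathcal B_n(0)$ is an iterated extension of Frobenius pushforwards of $F_*\sO_Y/\sO_Y$. Hence $H^2_{Y_x}(\mathcal B_n(0))=0$, and
\[
C_n\colon H^1_{Y_x}(\mathcal Z_n(0))\to H^1_{Y_x}\bigl(\Omega^1_Y(\log B_Y)\bigr)
\]
is surjective for every $n$ by \eqref{eq:BZ}. Choose $A=p^{-r}D$ with $\lfloor A\rfloor=0$. The map above factors through $H^1_{Y_x}(\mathcal Z_n(A))$. This group vanishes for $n\gg0$ by \eqref{eq:inj} and \eqref{eq:serre}, which proves \eqref{eq:H1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The sheaf on the left does not depend on the log resolution (cf.\ \cite[Lemma 2.13]{GKK}), so we may take $\pi$ to be good. Call this sheaf $\mathcal F$. The pair $(X,\lfloor B\rfloor)$ is lc in codimension two. Logarithmic extension for one-forms holds for two-dimensional lc pairs with possibly imperfect residue field when $p>5$ \cite[Theorem 5.9]{KS25}. Hence the desired equality holds at all points of codimension at most two.

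At a point $x$ of codimension at least three, the Leray spectral sequence embeds $H^1_x(\mathcal F_x)$ into the group \eqref{eq:H1} for $\lfloor B\rfloor$, which is zero. So the torsion-free sheaf $\mathcal F$ satisfies $(S_2)$, and the equality holds everywhere.
\end{proof}

\subsection{Examples in characteristic at most seven}\label{ss:examples}
The examples are modelled on Totaro's threefold quotients \cite{Tot19,Tot24}. He uses a torus in characteristic two and the quintic del Pezzo surface $\overline M_{0,5}$ in characteristic five. That wild quotients can violate Grauert--Riemenschneider vanishing was shown in \cite{BBK}.

\begin{prop}\label{prop:example}
Let $G=\Z/p$ act on a smooth affine fourfold $M$ with exactly one fixed point $o$. Suppose that $M$ has a nowhere vanishing $G$-invariant four-form $\eta$ with $C(\eta)=\eta$. Then $X=M/G$ is normal and $F$-pure, and $R^2\pi_*\omega_Y\neq0$ for every resolution $\pi\colon Y\to X$.
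\end{prop}

\begin{proof}
The map $f\mapsto C(f\eta)/\eta$ is a $G$-equivariant Frobenius splitting of $M$. It restricts to a splitting of the normal ring $\sO(M)^G$.

Let $x$ be the image of $o$, and suppose that $R^2\pi_*\omega_Y=0$. We may take $\pi$ to be a good log resolution. By Lemma \ref{lem:witt} and \eqref{eq:dual}, we have $H^1_{Y_x}(\sO_Y)=H^2_{Y_x}(\sO_Y)=0$. The Artin--Schreier sequence gives $H^2_{Y_x}(Y,\Fp)=0$. So the pullback of the $G$-torsor $M\setminus\{o\}\to X\setminus\{x\}$ extends to a $G$-torsor $Y'\to Y$.

The smooth variety $Y'$ is the normalization of $Y$ in $k(M)$, hence an equivariant resolution of $M$. By \cite{CR11}, $R\Gamma(Y',\sO_{Y'})=\sO(M)$. The Hochschild--Serre spectral sequence now gives
\[
H^j(Y,\sO_Y)\cong H^j(G,\sO(M))\qquad\text{for all }j.
\]
Evaluation at $o$ shows that $k$ is a direct summand of the $G$-module $\sO(M)$. So the right side is nonzero for every $j$, while the left side vanishes for $j>4$. This is a contradiction.
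\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
We verify the hypotheses of Proposition \ref{prop:example}.

For $p\in\{2,3,5\}$, let a generator of $G$ act on the rank four lattice $\Lambda=\Z[\zeta_p]^{\oplus4/(p-1)}$ by $\zeta_p$, and let $M=\Spec k[\Lambda]$. The set of fixed points is $\Hom(\Lambda/(1-\zeta_p)\Lambda,k^\times)$. It is a single point, because $\Lambda/(1-\zeta_p)\Lambda$ is a $p$-group. The action on $\Lambda$ has determinant one, so the standard logarithmic volume form has the required properties.

For $p=7$, let $M=M_{0,7}$ be the moduli space of seven distinct ordered points $(z_i)_{i\in\Z/7}$ on $\mathbb P^1$. It is a smooth affine fourfold, and $G$ acts by $z_i\mapsto z_{i+1}$. A configuration is fixed exactly when some $g\in\mathrm{PGL}_2(k)$ satisfies $g(z_i)=z_{i+1}$ for all $i$. Such a $g$ has order $p$, so it is conjugate to $z\mapsto z+1$. Hence the only fixed point is the configuration $z_i=i$.

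Consider the Parke--Taylor form (cf.\ \cite{Bro09})
\[
\frac{dz_1\wedge\dots\wedge dz_7}{(z_2-z_1)(z_3-z_2)\cdots(z_1-z_7)}.
\]
It is invariant under $\mathrm{PGL}_2$ and under $G$. Contract it with the vector fields $\sum\partial_{z_i}$, $\sum z_i\partial_{z_i}$ and $\sum z_i^2\partial_{z_i}$. The result descends to a $G$-invariant four-form $\eta$ on $M$.

Normalize $(z_1,z_6,z_7)=(0,1,\infty)$, and put $y_i=z_{i+1}-z_i$ for $1\leq i\leq5$, so that $\sum y_i=1$. Then
\[
\eta=\pm\frac{dz_2\wedge dz_3\wedge dz_4\wedge dz_5}{y_1y_2y_3y_4y_5}=\pm\bigwedge_{i=1}^4d\log\frac{y_i}{y_5}.
\]
The first expression shows that $\eta$ vanishes nowhere on $M$. The second shows that $C(\eta)=\eta$.
\end{proof}

\end{document}
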